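\documentclass[12pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumptions}[theorem]{Assumptions}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\IR}{\mathbb R}
\newcommand{\IE}{\mathbb E}
\newcommand{\IP}{\mathbb P}
\newcommand{\IL}{\mathbb L}
\newcommand{\IZ}{\mathbb Z}
\newcommand{\eps}{\epsilon}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cN}{\mathcal N}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{\large\bf One-step scaling limits of locally regulated populations:\\
nonlinear diffusion and sharp thresholds}
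\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the spatial population model of Etheridge, Kurtz, Letter, Ralph and Tsui, in which fecundity, establishment and mortality respond to the population density within a distance $\eps$. Those authors obtained a classical PDE by scaling $\eps$ together with the density $N$ and the timescale $\theta$, provided that fecundity and establishment are constant, $\theta\eps^2\to\infty$ and $\theta/(N\eps^d)\to0$.

We prove one-step convergence when all three rates depend on position and density, for as long as the limiting quasilinear equation has a smooth solution that is stable to short waves. We also identify the limit when $\theta/(N\eps^d)\to\lambda>0$. Density-dependent establishment then adds an explicit term to the growth rate.

For the Fisher--KPP equation, and for the porous medium equation with logistic growth, we find the exact range of validity of the PDE. Convergence holds if and only if $N\eps^d\to\infty$ and $\theta G_d(\eps)/N\to0$, where $G_d(\eps)$ is $1$, $\log(1/\eps)$ or $\eps^{2-d}$ according as $d=1$, $d=2$ or $d\ge3$.
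\end{abstract}

\tableofcontents

\section{Introduction}

A seedling lives or dies according to how many plants stand within a few metres of it, while the range of its species shifts over hundreds of kilometres. Models of the second process usually shrink the few metres to a point. How many neighbours must an individual have for this to be legitimate? And is the resulting equation the one that the individual rates suggest?

We consider these questions for the model of \citet{EKLRT}, which extends those of \citet{BP} and \citet{FM}. Adults produce juveniles at rate $\gamma$. These disperse, and establish with probability $r$. Deaths nearly balance births, leaving a net growth rate $F$. There are of order $N$ individuals per unit volume, time is measured in units of $\theta$ generations, and $r,\gamma,F$ depend on the density averaged over a distance $\eps$. Letting $N,\theta\to\infty$ with $\theta/N\to0$, and afterwards $\eps\to0$, formally gives
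\begin{equation}\label{naive}
\partial_t\varphi=r(x,\varphi)\,\cB^*\big[\gamma(\cdot,\varphi)\varphi\big]+\varphi F(x,\varphi),
\end{equation}
where $\cB$ is the generator of dispersal. \citet{EKLRT} justify this two-step limit for reaction-diffusion equations and for a porous medium equation with logistic growth. Their one-step theorem, at the end of their Section~2.1, takes all limits at once. It requires $r\equiv\gamma\equiv1$, $\cB=\Delta/2$, a polynomial $F$, a Gaussian kernel, and
\begin{equation}\label{old}
\frac1{\theta\eps^2}+\frac{\theta}{N\eps^d}\to0 .
\end{equation}
They leave the general model open, and we know of no later improvement of this theorem.

We improve it in two ways. First, we prove one-step convergence for the general model. Under \eqref{old} the limit is \eqref{naive}. If instead $\theta/(N\eps^d)\to\lambda>0$, then $F$ must be replaced by $F-\lambda\rho_r(0)\gamma\,\partial_mr$, where $\rho_r$ is the kernel governing establishment and $\partial_m$ is the derivative with respect to density. So the second term in \eqref{old} marks a real transition when establishment depends on density. Second, we show that far less than \eqref{old} is needed when it does not. For the Fisher--KPP and logistic porous medium equations we obtain a necessary and sufficient condition.

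Limits with a shrinking interaction range have a long history. \citet{O89} derived reaction-diffusion equations from moderately interacting particles, and \citet{FH} reached local interactions for the KPP equation. The porous medium equation was obtained from repelling particles by \citet{O90}, and \citet{KP} now cover all exponents $m\ge2$ in the whole regime $N\eps^d\to\infty$. Diffusivities depending on a mollified density are treated by \citet{CDHJ}. For lattice models see \citet{BMM}, \citet{BBM} and \citet{MOP}. In those systems individuals move. Here all motion comes from nearly critical branching at rate $\theta$. The noise is therefore much stronger, and it is responsible both for the threshold and for the new term.

Several of our tools are borrowed. Testing against a backward random walk kernel is the starting point of \citet{EKLRT}, and we combine it with Levi's freezing of coefficients. Counterterms caused by a product such as $r(\varphi)\Delta\varphi$ are familiar from quasilinear singular SPDEs \citep{OW,GH}, and \citet{HRW} showed that a vanishing noise can shift a reaction term. Our threshold rests on an $H^{-1}$ estimate, an idea that goes back to \citet{Brezis} and was applied to particle systems by \citet{BMM} and \citet{BBM}. Factorising the kernel and estimating a commutator follows \citet{LMG}.

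\paragraph{Structure of the paper}
Section~\ref{sec:model} contains the model and our results, Theorems~\ref{thm:general} and~\ref{thm:sharp}. Section~\ref{sec:examples} gives examples, and Section~\ref{sec:heuristics} an informal explanation. The theorems are proved, independently of each other, in Sections~\ref{sec:general} and~\ref{sec:sharp}. One Fourier estimate is left to the Appendix.

\section{Model and main results}\label{sec:model}

Throughout, $\theta=\theta(N)\to\infty$ and $\eps=\eps(N)\to0$ as $N\to\infty$. For a kernel $\rho$ put $\rho^\eps=\eps^{-d}\rho(\cdot/\eps)$. Given functions $r,\gamma,F$ of $(x,m)\in\IR^d\times[0,\infty)$ and kernels $\rho_r,\rho_\gamma,\rho_F$, write
\[
r[\eta](x)=r\big(x,\rho_r^\eps*\eta(x)\big),
\]
and define $\gamma[\eta]$, $(\partial_m\gamma)[\eta]$ and $F[\eta]$ likewise. Let $q_\theta(x,dy)$ be the Gaussian law with mean $x+\vec b(x)/\theta$ and covariance $\mathbf C(x)/\theta$, and set
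\[
Lf(x)=\theta\int\big(f(y)-f(x)\big)q_\theta(x,dy),\qquad
\cB f=\tfrac12\sum_{i,j}\mathbf C_{ij}\partial_{ij}f+\vec b\cdot\nabla f .
\]

\begin{definition}[Population process]
The state $\eta_t=\eta^N_t$ has an atom of mass $1/N$ at each individual. An individual at $x$ produces juveniles at rate $\theta\gamma[\eta](x)$. A juvenile lands at a point $y$ with law $q_\theta(x,\cdot)$, and joins the population with probability $r[\eta](y)$. An individual at $x$ dies at rate $\theta\mu_\theta(x)$, where $\mu_\theta=r[\eta]\gamma[\eta]-F[\eta]/\theta$.
\end{definition}

Thus, in the weak sense,
\begin{equation}\label{sde}
d\eta=\big\{r[\eta]L^*(\gamma[\eta]\eta)+F[\eta]\eta\big\}dt+dM ,
\end{equation}
where $M$ is a local martingale. The jumps $\pm\delta_x/N$ occur at total rate $N\theta\,\pi(dx)$, with
\begin{equation}\label{pi}
\pi=2r[\eta]\gamma[\eta]\eta+\theta^{-1}\big\{r[\eta]L^*(\gamma[\eta]\eta)-F[\eta]\eta\big\},
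\end{equation}
so $\int\ip{f_s}{dM_s}$ has angle bracket $(\theta/N)\int\ip{f_s^2}{\pi_s}ds$. Our results involve the quantities
\[
\ell=\max(\eps,\theta^{-1/2}),\qquad
\lambda_N=\frac{\theta}{N\eps^d},\qquad
v_N=\frac1{N\eps^d}+\frac\theta N\,G_d(\eps),
\]
where $G_1=1$, $G_2(\eps)=\log(1/\eps)$ and $G_d(\eps)=\eps^{2-d}$ for $d\ge3$. Note that $v_N\le2\lambda_N\ell$.

\subsection{Scaling limits of the general model}

\begin{assumptions}\label{ass}
\leavevmode
\begin{enumerate}
\item $\vec b$ and $\mathbf C$ are bounded together with all their derivatives, and $\mathbf C$ is uniformly elliptic.
\item $r,\gamma,F$ and each of their derivatives are bounded on $\IR^d\times[0,m]$ for every $m$. Moreover $0\le r\le1$, $\gamma$ is nonnegative and bounded, $F$ is bounded above, and $\mu_\theta\ge0$ for large $\theta$.
\item $\rho_r,\rho_\gamma,\rho_F$ are even probability densities in the Schwartz class.
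\end{enumerate}
\end{assumptions}

The limiting equation is
\begin{equation}\label{pde}
\partial_t\varphi=r\,\cB^*[\gamma\varphi]+\varphi\big(F-\lambda\rho_r(0)\,\gamma\,\partial_mr\big),
\end{equation}
with all coefficients evaluated at $(x,\varphi_t(x))$.

\begin{definition}[Stable solutions]
A solution $\varphi\ge0$ of \eqref{pde} on $[0,T]$ is \emph{stable} if it is bounded together with all its derivatives and, for some $c_0>0$ and all $t,x,\xi$,
\begin{equation}\label{stable}
r\ge c_0,\qquad \gamma+\varphi\,\partial_m\gamma\;\widehat{\rho_\gamma}(\xi)\ge c_0 .
\end{equation}
Here $\widehat\rho(\xi)=\int e^{i\xi\cdot x}\rho(x)dx$.
\end{definition}

Condition \eqref{stable} excludes the clumping instability described in Section~3.3 of \citet{EKLRT}. For a Gaussian $\rho_\gamma$ it says only that $r$, $\gamma$ and $\partial_m(m\gamma)$ are bounded away from zero along the solution. In other words, fecundity is positive and \eqref{pde} is uniformly parabolic.

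\begin{theorem}[One-step convergence]\label{thm:general}
Suppose that Assumptions~\ref{ass} hold, and that either
\begin{itemize}
\item[(a)] $\lambda_N\to\lambda\in[0,\infty)$ and $\theta\ge(\log(1/\eps))^{32}$; or
\item[(b)] $r$ does not depend on $m$ (so that \eqref{pde} is \eqref{naive}) and $v_N(\log(1/\eps))^3\to0$.
\end{itemize}
Let $\varphi$ be a stable solution of \eqref{pde} on $[0,T]$ with $\int e^{c|x|}\varphi_0\,dx<\infty$ for some $c>0$, and let $N\eta_0^N$ be a Poisson process with intensity $N\varphi_0$. Then for every Schwartz function $\rho$ of integral one,
\[
\sup_{t\le T}\sup_{x\in\IR^d}\big|\rho^\eps*\eta^N_t(x)-\varphi_t(x)\big|\to0\qquad\text{in probability.}
\]
More precisely, with probability $1-O(\eps)$ the supremum is at most $C(|\lambda_N-\lambda|+\ell^{1/32})$ in case (a), and at most $C(\sqrt{(v_N+\eps^2)\log(1/\eps)}+\ell)$ in case (b).
\end{theorem}

Every sequence satisfying \eqref{old} falls under (a), with $\lambda=0$.

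\subsection{The exact threshold}

Now let $r\equiv1$, $\vec b=0$ and $\mathbf C=I$, and let $\rho_\gamma=\rho_F$ be the standard Gaussian density. We consider two models:
\begin{itemize}
\item[(RD)] $\gamma\equiv1$, and $F(m)$ is a polynomial bounded above on $[0,\infty)$. Put $\Phi(m)=m$.
\item[(PM)] $\gamma(m)=m+1/\theta$ and $F(m)=1-m$. Put $\Phi(m)=m^2$.
\end{itemize}
The first is the setting of the one-step theorem of \citet{EKLRT}. The second is their porous medium example, with $1/\theta$ added to $\gamma$ so that $\mu_\theta=(1+1/\theta)m$ is nonnegative. Neither process explodes, because $F$ is bounded above.

Let $\varphi\in C([0,T];L^1)$ be a bounded nonnegative weak solution of
\begin{equation}\label{pde2}
\partial_t\varphi=\tfrac12\Delta\Phi(\varphi)+\varphi F(\varphi).
\end{equation}
In case (PM) we assume that $\varphi$ is uniformly continuous. This holds for continuous, compactly supported initial data \citep{DiB}, so free boundaries are allowed. In case (RD), Duhamel's formula shows that $\varphi_t$ is uniformly continuous for each $t>0$.

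\begin{theorem}[Sharp threshold]\label{thm:sharp}
In either model, suppose that $\eta_0^N\to\varphi_0\,dx$ weakly in probability, and that $\sup_N\IE[\ip1{\eta_0^N}^3]<\infty$.
\begin{itemize}
\item[(i)] If $v_N\to0$ and $\sup_N\IE\int(\rho_F^\eps*\eta_0^N)^n\,dx<\infty$ for every $n\ge1$, then
\[
\IE\int_0^T\!\!\int|\rho_F^\eps*\eta_t^N-\varphi_t|^2\,dx\,dt\to0 .
\]
Moreover $\eta^N$ and $(\rho_F^\eps*\eta^N)\,dx$ converge to $\varphi\,dx$ in probability in $\mathcal D_{[0,T]}(\mathcal M_F(\IR^d))$.
\item[(ii)] Conversely, let $F(m)=1-m$ and $\varphi_0\not\equiv0$. If $\eta^N_t\to\varphi_t\,dx$ vaguely in probability for each $t\le T$, then $v_N\to0$.
\end{itemize}
\end{theorem}

Poisson initial data satisfy the moment condition whenever $N\eps^d\to\infty$. For such data and logistic growth, convergence to \eqref{pde2} therefore holds \emph{if and only if} $v_N\to0$.

\begin{remark}
Some questions remain open. Theorem~\ref{thm:sharp}(ii) shows that condition (b) is optimal up to its logarithmic factor, but we do not claim that the powers of the logarithm in Theorem~\ref{thm:general} are best possible. That theorem controls densities uniformly, but not the total mass. We do not treat $\lambda_N\to\infty$ when $r$ depends on density.
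\end{remark}

\section{Examples and applications}\label{sec:examples}

In this section $\cB=\Delta/2$, the kernels are Gaussian and $F(m)=1-m$.

\paragraph{Crowding reduces fecundity:}
For $r\equiv1$ and $\gamma(m)=1/(1+m)$, condition \eqref{stable} holds along any bounded solution, and the limit is
$\partial_t\varphi=\frac12\Delta\big(\varphi/(1+\varphi)\big)+\varphi(1-\varphi)$.
For $\gamma(m)=e^{-m}$ it holds as long as $\sup\varphi<1$.

\paragraph{Crowding reduces establishment:}
For $\gamma\equiv1$ and $r(m)=1/(1+m)$ the limit is
\[
\partial_t\varphi=\frac{\Delta\varphi}{2(1+\varphi)}+\varphi\Big(1-\varphi+\frac{\lambda\rho_r(0)}{(1+\varphi)^2}\Big).
\]
If $\lambda>0$, both the growth rate when rare and the carrying capacity exceed those in \eqref{naive}. This happens even though the local density converges uniformly to a deterministic function.

\paragraph{Power laws in the plane:}
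Let $d=2$, $\theta=N^a$ and $\eps=N^{-b}$, with $a,b>0$. Condition \eqref{old} reads $2b<a<1-2b$, which forces $b<1/4$. In the models of Theorem~\ref{thm:sharp}, convergence holds exactly when $a<1$ and $b<1/2$.

\section{Heuristics}\label{sec:heuristics}

Nothing in this section is used in the proofs. Let $w$ be the fluctuation of $\eta$ about a locally constant density $\varphi$. Each Fourier mode of $w$ receives variance at a rate of order $\theta/N$, and relaxes at a rate of order $\min(|\xi|^2,\theta)$. The variance of the local density is therefore of order
\[
\frac\theta N\int\frac{|\widehat\rho(\eps\xi)|^2}{1+\min(|\xi|^2,\theta)}\,d\xi\asymp v_N .
\]

If $r$ depends on density, a small variance is not enough. With $\mathcal J=L^*(\gamma[\eta]\eta)$, the drift contains the product $\partial_mr\,(\rho_r^\eps*w)\,\mathcal J$ of a small factor and a large one. To find its mean, apply It\^o's formula to a local average of $(\rho_r^\eps*w)\,w$. This quantity stays small, so its drift must average to zero:
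\[
2r\,(\rho_r^\eps*w)\,\mathcal J+\frac\theta N\rho_r^\eps(0)\cdot2r\gamma\varphi\approx0 .
\]
The product thus has mean $-\lambda_N\rho_r(0)\varphi\gamma\,\partial_mr$, as in \eqref{pde}. Biologically, an adult counts itself in the factor $r[\eta]$ of its death rate, whereas a juvenile does not count itself when it establishes.

\section{Proof of convergence for the general model}\label{sec:general}

We prove Theorem~\ref{thm:general} by stopping the process when it strays from the PDE, and showing that it is then still much closer than the stopping rule allows. Constants $C,c>0$ do not depend on $N$, which is taken large.

\subsection{Preliminaries}

\paragraph{The reference solution:}
Extend $r,\gamma,F$ smoothly to negative $m$. In case (b) let $u=\varphi$. In case (a) let $u$ solve \eqref{pde} with $\lambda_N$ in place of $\lambda$, and with $u_0=\varphi_0$. To see that $u$ exists, note that the linearisation of \eqref{pde} at $\varphi$ is uniformly parabolic, by \eqref{stable} at $\xi=0$. Its Cauchy problem is therefore an isomorphism between parabolic H\"older spaces of any given noninteger order \citep[Theorem~IV.5.1]{LSU}. The implicit function theorem gives $u$ on $[0,T]$, with $u-\varphi=O(|\lambda_N-\lambda|)$ together with any fixed number of derivatives. Only a fixed number will be used.

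\paragraph{Scales:}
In case (a) put
\[
\kappa=\ell^{7/8},\qquad K=\ell^{1/2},\qquad \tau_0=\ell^{3/2},\qquad V=\ell^{1/8}.
\]
In case (b) put $\kappa=1$ and $V=v_N+\eps^2$. In both cases let
\[
\Lambda=\log(1/\ell),\qquad \delta=\sqrt{V\log(1/\eps)}+\ell .
\]
In case (b), $\Lambda\delta\to0$. In case (a) we have $\log(1/\eps)\le C\ell^{-1/16}$, and
\begin{equation}\label{scales}
(N\eps^d)^{-1}\le C\ell^2,\qquad v_N\le C\ell,\qquad \ell^{1/16}\le\delta\le C\ell^{1/32}.
\end{equation}

\paragraph{Norms:}
A \emph{bump at scale $R$} is a function $R^{-d}\Psi(\cdot/R)$, with $\Psi$ in a bounded subset of Schwartz space that does not depend on any of our parameters. Fix a smooth even function $\vartheta$, equal to $1$ on $B(0,1)$ and supported in $B(0,2)$. Put $\eps_j=2^{-j}\eps$, and define $\psi^j$ by $\widehat{\psi^0}(\xi)=\vartheta(\eps\xi)$ and $\widehat{\psi^j}(\xi)=\vartheta(\eps_j\xi)-\vartheta(\eps_{j-1}\xi)$ for $j\ge1$. With $k=d+1$, set
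\[
\|\nu\|=\sup_{j\ge0}2^{-jk}\|\psi^j*\nu\|_{L^\infty},\quad
|f|_1=\sum_{j\ge0}2^{jk}\|\psi^j*f\|_{L^1},\quad
|g|_\infty=\max_{|\alpha|\le k+3}\eps^{|\alpha|}\|\partial^\alpha g\|_{L^\infty}.
\]
After dilation by $\eps$ these are the norms of $B^{-k}_{\infty,\infty}$, $B^k_{1,1}$ and $C^{k+3}_b$. The first is finite on finite measures and on bounded functions. The duality, multiplier and embedding theorems for Besov spaces \citep[Chapter~2]{Triebel} give
\begin{equation}\label{besov}
\begin{gathered}
|\ip f\nu|\le C|f|_1\|\nu\|,\qquad |gf|_1\le C|g|_\infty|f|_1,\qquad \|g\nu\|\le C|g|_\infty\|\nu\|,\\
|f|_1\le C\sum_{|\alpha|\le k+1}\eps^{|\alpha|}\|\partial^\alpha f\|_{L^1}.
\end{gathered}
\end{equation}
Only $k+1$ derivatives of $g$ are needed here. In particular $|\rho^\eps*\nu|_\infty\le C\|\nu\|$ for any Schwartz function $\rho$.

We also measure increments. Let
\[
\nabla_h\nu=\kappa^{-1}\big(\nu(\cdot+h)-\nu\big),\qquad
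\|\nu\|_\kappa=\|\nu\|+\sup_{|h|\le\kappa}\|\nabla_h\nu\| .
\]
Then $\|\nu(\cdot+h)-\nu\|\le(|h|+\kappa)\|\nu\|_\kappa$ for all $h$. Fix a smooth even probability density $\chi$ supported in $B(0,1)$. Write $\chi_R=R^{-d}\chi(\cdot/R)$ and $P\nu=\nu-\chi_\kappa*\nu$. Since derivatives of $\chi$ have integral zero,
\begin{equation}\label{split}
\|P\nu\|\le\kappa\|\nu\|_\kappa,\qquad
\|\partial^\alpha\chi_\kappa*\nu\|\le C\kappa^{1-|\alpha|}\|\nu\|_\kappa\quad(\alpha\ne0).
\end{equation}

\paragraph{The dispersal operator:}
For $z\in\IR^d$ let
\[
D_zf=\sqrt\theta\,\big(f(\cdot+z/\sqrt\theta)-f\big),\qquad D^2_z=-\tfrac12D_zD_{-z}.
\]
Let $q^0_z(x)$ be the density at $z$ of the centred Gaussian with covariance $\mathbf C(x)$. Let $q_z(x)=q^0_z(x)+\theta^{-1/2}q^1_z(x)$ be the corresponding density with mean $\vec b(x)/\sqrt\theta$. Then
\begin{equation}\label{Lform}
Lf=\int\big(q_z^0D_z^2f+q^1_zD_zf\big)dz,\qquad
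L(gf)=gLf+fLg+\int q_z\,D_zg\,D_zf\,dz .
\end{equation}
The functions $q^0_z,q^1_z$ and each of their $x$-derivatives are $O(e^{-c|z|^2})$. For $n=1,2$ write $|D^nf|_1=\sup_z(1+|z|)^{-n}|D_z^nf|_1$, and put
\[
|f|_*=|f|_1+\ell|Df|_1+\ell^2|D^2f|_1 .
\]
A difference can be bounded either by a derivative or by the triangle inequality. Hence the discrete Leibniz rule and \eqref{besov} give
\begin{equation}\label{star}
|gf|_*\le C|g|_\infty|f|_*,\qquad |f|_*\le C\sum_{|\alpha|\le k+3}\eps^{|\alpha|}\|\partial^\alpha f\|_{L^1}.
\end{equation}

\begin{lemma}\label{lem:L}
$|\ip{Lf}\nu|\le C\|\nu\|_\kappa\big(|Df|_1+\kappa|D^2f|_1\big)$.
\end{lemma}

\begin{proof}
The term of \eqref{Lform} containing $q^1_z$ is bounded by \eqref{besov}. For the other, $\nu_z=q_z^0\nu$ satisfies $\|\nu_z\|_\kappa\le Ce^{-c|z|^2}\|\nu\|_\kappa$, and
\[
\ip{D^2_zf}{\nu_z}=\ip{D_z^2f}{P\nu_z}-\tfrac12\ip{D_zf}{D_z\chi_\kappa*\nu_z}.
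\]
Apply \eqref{split} and integrate over $z$.
\end{proof}

\paragraph{The equation for the error:}
Let
\[
w=\eta-u,\qquad X(t)=\sup_{s\le t}\|w_s\|,\qquad
T_*=\inf\big\{t\le T:\|w_t\|_\kappa\ge\sqrt{\delta/\Lambda}\big\},
\]
with $\inf\emptyset=\infty$. Estimates at a single time below refer to times before $T_*$. At such times $\|w\|_\kappa\le1$ and $\Lambda\|w\|_\kappa^2\le\delta$.

Put $W=\gamma[\eta]\eta-\gamma[u]u$. By Taylor's theorem,
\begin{equation}\label{W}
W=\gamma[u]w+u\,(\partial_m\gamma)[u]\,\rho^\eps_\gamma*w+W',
\end{equation}
where $W'$ is a combination of $(\rho_\gamma^\eps*w)w$ and $(\rho_\gamma^\eps*w)^2$, with coefficients that are smooth functions of $x$ and $\rho^\eps_\gamma*w$. By \eqref{besov} and the Leibniz rule for $\nabla_h$,
\[
\|W\|\le C\|w\|,\qquad\|W\|_\kappa\le C\|w\|_\kappa,\qquad\|W'\|_\kappa\le C\|w\|_\kappa^2 .
\]
Split $r[\eta]-r[u]$ into a slowly varying part and a rapidly varying part,
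\[
g_1=r[\eta-P^2w]-r[u],\qquad g_2=r[\eta]-r[\eta-P^2w].
\]
Since $w-P^2w=\chi_\kappa*(2w-\chi_\kappa*w)$, \eqref{split} and the chain rule give
\begin{equation}\label{g}
|g_1|_\infty+|\partial_i g_1|_\infty+\kappa|\partial_{ij}g_1|_\infty\le C\|w\|_\kappa,\qquad |g_2|_\infty\le C\kappa .
\end{equation}
Let $I=\rho_r(0)\,u\,(\gamma\,\partial_mr)(x,u)$. By \eqref{sde} and \eqref{pde} we have $dw=\dot w\,dt+dM$, where
\begin{equation}\label{drift}
\dot w=r[u]L^*W+g_1L^*W+\cQ+\cR,\qquad \cQ=g_2L^*W+\lambda_NI,
\end{equation}
and
\[
\cR=r[\eta]L^*(\gamma[u]u)+F[\eta]\eta-r(x,u)\cB^*[\gamma(\cdot,u)u]-uF(x,u).
\]
Taylor expansion in \eqref{Lform} shows that $L^*=\cB^*+O(\theta^{-1/2})$ on smooth functions. Hence
\begin{equation}\label{R}
\|\cR\|\le C(\|w\|+\ell).
\end{equation}
In case (b), $g_1=g_2=I=0$. In case (a), Lemma~\ref{lem:L}, \eqref{star} and \eqref{g} give the crude bounds
\begin{equation}\label{crude}
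|\ip f{L^*W}|+|\ip f{\dot w}|\le C\kappa\ell^{-2}|f|_*,\qquad |\ip f\cQ|\le C\ell^{-1/4}|f|_* .
\end{equation}

\subsection{Estimates for the frozen equation}

Fix $t'\in[0,T]$ and $x_0\in\IR^d$. Freezing the principal part of \eqref{drift} at $(t',x_0)$ gives the operator $\mathcal A$ with symbol $-\mathfrak a$, where
\[
\mathfrak a(\xi)=\theta\big(1-e^{-\xi\cdot\mathbf C(x_0)\xi/2\theta}\big)A(\eps\xi),\qquad
A(\xi)=r[u]\big\{\gamma[u]+u\,(\partial_m\gamma)[u]\,\widehat{\rho_\gamma}(\xi)\big\}\Big|_{(t',x_0)} .
\]
By \eqref{stable}, $A\ge c_0^2/2$. Put $\ell_j=\max(\eps_j,\theta^{-1/2})$ and $R_\tau=\sqrt{\tau+\ell^2}$. The following lemma is proved in the Appendix.

\begin{lemma}\label{lem:kernel}
Let $0\le\tau\le T$. For $j\ge1$, $e^{\tau\mathcal A}\psi^j$ is $e^{-c\tau/\ell_j^2}$ times a bump at scale $\eps_j$. For $j=0$ it is the sum of such a term and a bump at scale $R_\tau$. Each term has Fourier transform supported in $B(0,2/\eps_j)$.
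\end{lemma}

We call these the \emph{fast} and \emph{slow} terms. Our test functions are
\[
\psi_\tau=2^{-jk}(e^{\tau\mathcal A}\psi^j)(\cdot-x_0),\qquad
f_\tau=\psi_\tau\ \text{ (type 0)},\qquad f_\tau=\nabla_h\psi_\tau\ \text{ (type 1)},
\]
where $|h|\le\kappa$. Type 1 is used only in case (a).

If $\widehat f$ is supported in $B(0,2/\eps_j)$, then $|f|_1\le C2^{jk}\|f\|_{L^1}$. On a bump at scale $R$, the $L^1$ cost of $D_z$ is a factor $C(1+|z|)/\max(R,\theta^{-1/2})$, and that of $\nabla_h$ is a factor $C/\max(R,\kappa)$. Lemma~\ref{lem:kernel} therefore yields
\begin{gather}
|\psi_\tau|_1+|D\psi_\tau|_1+|f_\tau|_1+\tau|D^2\psi_\tau|_1\le C\tau^{-1/2},\label{K1}\\
|(x-x_0)_iD^2_z\psi_\tau|_1\le C(1+|z|)^3\tau^{-1/2},\label{K2}\\
\int_0^T\big(|D^2\psi_\tau|_1+|Df_\tau|_1+\kappa|D^2f_\tau|_1\big)d\tau\le C\Lambda .\label{K3}
\end{gather}

Call $f$ a \emph{grid function} if $x_0,h\in\eps_j^4\IZ^d$ and $t'\in\eps_j^4\IZ\cup\{T\}$. Moving $x_0$, $h$ or $\tau$ by $O(\eps_j^4)$ changes $f_\tau$ by at most $C\eps_j^2/\kappa\le C\eps$ in the norm $|\cdot|_1$. So for every $t\le T$,
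\begin{equation}\label{grid}
\|w_t\|\le2\sup_{\text{type }0}|\ip{f_{t'-t}}{w_t}|,\qquad
\|w_t\|_\kappa\le2\|w_t\|+\sup_{\text{type }1}|\ip{f_{t'-t}}{w_t}|,
\end{equation}
where the suprema are over grid functions with $t'\ge t$.

\subsection{Martingale estimates}

\begin{lemma}\label{lem:mass}
Before $T_*$, both $\eta$ and $\pi$ give mass at most $C\eps^d$ to every ball of radius $\eps$. Moreover $\IE[\ip1{\pi_t};\,t<T_*]\le\eps^{-C}$ for $t\le T$.
\end{lemma}

\begin{proof}
For $\eta$, test the bound $\|\eta\|\le C$ against a nonnegative bump at scale $\eps$. The measure $\pi$ is at most $C\eta$ plus an integral of translates of $\eta$ with weight $Ce^{-c|z|^2}$, so it obeys the same bound.

Next let $\omega(x)=\exp(c\sqrt{1+|x|^2})$. Since $|r[\eta]|_\infty\le C$, \eqref{Lform} gives $|L(r[\eta]\omega)|\le C\ell^{-2}\omega$. By Gronwall's inequality, $\IE\ip\omega{\eta_{t\wedge T_*}}\le Ce^{C/\ell^2}$. The mass outside $B(0,\ell^{-3})$ thus has bounded expectation, while the mass inside is at most $C\ell^{-3d}$.
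\end{proof}

\begin{lemma}\label{lem:union}
For each $j\ge0$ let $\mathcal Y_j$ be a countable family of martingales started from zero. Suppose that their jumps and total angle brackets are at most $C2^{-j}V$, and that $\sum_{Y\in\mathcal Y_j}\IE\langle Y\rangle_\infty\le\eps_j^{-C}$. Then, with probability $1-O(\eps)$, all of them satisfy $\sup|Y|\le C'\delta$.
\end{lemma}

\begin{proof}
Let $B=C2^{-j}V$ and $a=C_1\sqrt{V\log(1/\eps)}$, so that $B\le a\le1$ for large $N$. By Doob's inequality, $|Y|$ reaches $a$ with probability at most $a^{-2}\IE\langle Y\rangle_\infty$, and at that moment $|Y|\le2a$. By the inequality of \citet{Freedman}, a martingale whose jumps and bracket are bounded by $B$ moves a distance $a$ with probability at most $2\exp(-a^2/(2B+2aB))$. Applying this after the hitting time gives
\[
\IP[\sup|Y|>3a]\le2a^{-2}\,\IE\langle Y\rangle_\infty\,e^{-a^2/4B}.
\]
Since $a\ge\eps$, the sum over all $Y$ is at most $2\sum_j\eps^{-2}\eps_j^{-C}\eps^{cC_1^22^j}$. This is $O(\eps)$ if $C_1$ is large.
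\end{proof}

In each application below, the bound on $\sum\IE\langle Y\rangle_\infty$ follows from Lemma~\ref{lem:mass}. Indeed, the squared integrands, summed over the spatial grid, are bounded by a power of $1/\eps_j$, and so is the number of values of the other parameters.

\begin{lemma}\label{lem:noise}
With probability $1-O(\eps)$, for all grid functions and all $t\le t'\wedge T_*$,
\[
|\ip{f_{t'}}{w_0}|+\Big|\int_0^t\ip{f_{t'-s}}{dM_s}\Big|\le C\delta .
\]
\end{lemma}

\begin{proof}
Let $f$ have type $i$. Then $\|f_\tau\|_{L^\infty}\le C2^{-j}\kappa^{-i}\eps^{-d}$, so the jumps are at most $C2^{-j}\kappa^{-i}/(N\eps^d)\le C2^{-j}V$.

By Lemma~\ref{lem:mass}, $\ip{f^2}\pi\le C\int\sup_{B(x,\eps)}f^2\,dx$. Treating the fast and slow terms separately, the bracket is at most
\[
C\frac\theta N\Big\{4^{-j}\kappa^{-2i}\eps^{-d}\ell^2+\mathbf 1_{j=0}\int_0^T\max(R_\tau,\kappa)^{-2i}R_\tau^{-d}\,d\tau\Big\}.
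\]
For $i=0$ this is at most $C4^{-j}v_N$. For $i=1$ we use $\theta/N\le C\eps^d$ and $(\eps/R_\tau)^d\le\ell/R_\tau$, and obtain $C4^{-j}\ell/\kappa=C4^{-j}V$.

Finally, $\ip{f_{t'}}{w_0}$ is the terminal value of the martingale obtained by revealing the Poisson points at independent uniform times. Its jumps obey the same bound, and its bracket is $N^{-1}\ip{f_{t'}^2}{\varphi_0}\le C4^{-j}\kappa^{-2i}/(N\eps^d)\le C4^{-j}V$. These brackets are summable as required because $\varphi_0\in L^1$. Now apply Lemma~\ref{lem:union}.
\end{proof}

\subsection{Identification of the correction}

\emph{This subsection concerns case (a).} The term $\cQ$ need not be small, but its averages over small space-time boxes are. Let $t_n=n\tau_0$ and $\chi^y=\chi_K(\cdot-y)$.

\begin{proposition}\label{prop:local}
With probability $1-O(\eps)$, for all $y\in\IR^d$ and all $n$ with $t_{n+1}\le T\wedge T_*$,
\[
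\Big|\frac1{\tau_0}\int_{t_n}^{t_{n+1}}\ip{\chi^y}{\cQ_s}\,ds\Big|\le C\big(X(t_{n+1})+\delta\big).
\]
\end{proposition}

\begin{proof}
By \eqref{crude}, the left side is Lipschitz in $y$ with constant $C\ell^{-3/4}$. So it suffices to consider $y\in\eps\IZ^d$. Write
\[
\rho=\rho_r^\eps,\qquad \widetilde m=\rho*P^2w,\qquad \bar\chi(x)=K^{-d}(1+|x-y|/K)^{-d-1}.
\]
By \eqref{split}, $|\widetilde m|_\infty\le C\kappa$.

\emph{Step 1: the local density is nearly constant on the box.}
Let $m_*=\rho*\eta_{t_n}(y)$. By \eqref{crude}, the drift of $\rho*\eta_s(y)$ contributes at most $C\tau_0\kappa\ell^{-2}=C\ell^{3/8}$ over $[t_n,t_{n+1}]$. Its martingale part on this interval, stopped at $T_*$, has jumps at most $C\ell^2$ and bracket at most $C\lambda_N\tau_0$. Lemma~\ref{lem:union} applies to these martingales divided by $\ell^{3/8}$. We may therefore assume that $|\rho*\eta_s(y)-m_*|\le C\ell^{3/8}$ on the interval.

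In space, $|\rho*\eta_s(x)-\rho*\eta_s(y)|\le CK$ for $|x-y|\le K$. By \eqref{split} we also have $\eps^{|\alpha|}|\partial^\alpha\rho*\eta_s|\le C\kappa$ for $\alpha\neq0$. Put $c_*=(\partial_mr/r)(y,m_*)$, which is bounded by \eqref{stable}. In the identity
\[
g_2-c_*\widetilde m\,r[\eta]=\widetilde m\Big\{\int_0^1\partial_mr(x,\rho*\eta-\sigma\widetilde m)\,d\sigma-c_*r(x,\rho*\eta)\Big\},
\]
the expression in braces and its scaled derivatives are $O(\ell^{3/8})$ on the support of $\chi^y$. Now use \eqref{star}, \eqref{crude} and $\|\dot w-r[\eta]L^*W\|\le C$. Since $\kappa^2\ell^{-2}\ell^{3/8}=\ell^{1/8}$, we obtain
\begin{equation}\label{step1}
\ip{\chi^y}{g_2L^*W}=c_*\ip{\chi^y\widetilde m}{\dot w}+O(\ell^{1/8}).
\end{equation}

\emph{Step 2: a quadratic functional.}
Let $\cN(\nu)=\ip{\chi^y\,\rho*P\nu}{P\nu}$. Then $|\cN(w)|\le C\kappa^2$. The derivative of $\cN$ at $w$ is the function
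\[
H=P(\chi^y\,\rho*Pw)+P\rho*(\chi^yPw).
\]
The difference $H-2\chi^y\widetilde m$ is a signed sum of three commutators
\[
\big(\Psi*(\chi^y\nu)-\chi^y\,\Psi*\nu\big)(x)=\big\langle\Psi(x-\cdot)\big(\chi^y(\cdot)-\chi^y(x)\big),\nu\big\rangle .
\]
Here $\|\nu\|\le C\kappa$, and $\Psi$ is $\rho$, $\chi_\kappa$ or $\chi_\kappa*\rho$, each a bump at a scale between $\eps$ and $\kappa$.

The test function on the right, and its scaled $x$-derivatives, have $|\cdot|_1$ norm at most $C(\kappa/K)\bar\chi(x)$. For $|x-y|\le2K$ this follows from the mean value theorem and \eqref{besov}. For $|x-y|>2K$ it follows because $\Psi$ and its scaled derivatives at $z$ are at most $C\kappa|z|^{-d-1}$. Hence $|H|\le C\kappa\bar\chi$ and $|H-2\chi^y\widetilde m|_*\le C\kappa^2/K$. Since $\kappa^3/(K\ell^2)=\ell^{1/8}$, \eqref{crude} gives
\begin{equation}\label{step2}
\ip H{\dot w}=2\ip{\chi^y\widetilde m}{\dot w}+O(\ell^{1/8}).
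\end{equation}

\emph{Step 3: It\^o's formula.}
A birth or death at $x$ changes $\cN(w)$ by $\pm H(x)/N+\cN(\delta_x)/N^2$. Directly from the definition,
\[
\cN(\delta_x)=\eps^{-d}\rho_r(0)\chi^y(x)+O\big(\kappa^{-d}\bar\chi(x)\big).
\]
Using Lemma~\ref{lem:mass} and $(\eps/\kappa)^d\le\ell^{1/8}$, we find
\begin{equation}\label{ito}
d\cN(w)=\big\{\ip H{\dot w}+\lambda_N\rho_r(0)\ip{\chi^y}\pi+O(\ell^{1/8})\big\}ds+dY,
\end{equation}
where $Y$ is a martingale. By \eqref{scales}, an event at $x$ moves $Y$ by at most $C\kappa\bar\chi(x)/N$. So on our time interval $(Y-Y_{t_n})/\tau_0$, stopped at $T_*$, has jumps at most $C\kappa\ell^2/\tau_0$ and bracket at most $C\kappa^2/\tau_0=C\ell^{1/4}$. By Lemma~\ref{lem:union} we may assume that it is $O(\delta)$.

By \eqref{pi}, \eqref{crude} and $\theta^{-1}\le\ell^2$,
\[
\ip{\chi^y}{\pi_s}=2u_*(r\gamma)(y,u_*)+O(\|w_s\|+K),\qquad\text{where } u_*=u_{t_n}(y).
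\]
Integrate \eqref{ito} over $(t_n,t_{n+1})$ and divide by $\tau_0$. The left side is $O(\kappa^2/\tau_0)$, so \eqref{step2} gives
\[
\frac1{\tau_0}\int_{t_n}^{t_{n+1}}\ip{\chi^y\widetilde m}{\dot w}\,ds=-\lambda_N\rho_r(0)u_*(r\gamma)(y,u_*)+O\big(X(t_{n+1})+\delta\big).
\]
Multiply by $c_*=(\partial_mr/r)(y,u_*)+O(\|w_{t_n}\|+\eps)$ and use \eqref{step1}. The time average of $\ip{\chi^y}{g_2L^*W}$ is then $-\lambda_NI(t_n,y)$, up to an error of the stated size. The time average of $\ip{\chi^y}{\lambda_NI}$ is $\lambda_NI(t_n,y)+O(K)$, and the two cancel.
\end{proof}

\begin{lemma}\label{lem:Q}
On the event of Proposition~\ref{prop:local}, for test functions of either type and $t\le t'\wedge T_*$,
\[
\Big|\int_0^t\ip{f_{t'-s}}{\cQ_s}\,ds\Big|\le C\delta+C\int_0^t(t-s)^{-1/2}X(s)\,ds .
\]
\end{lemma}

\begin{proof}
If $j\ge1$, then $|f_\tau|_*\le C\kappa^{-1}(\ell/\ell_j)^2e^{-c\tau/\ell_j^2}$. By \eqref{crude} the integral is $O(\ell^{7/4}/\kappa)=O(\delta)$.

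Let $j=0$. All test functions below have Fourier support in $B(0,2/\eps)$. By \eqref{star} and Bernstein's inequality, their $|\cdot|_*$ norms are bounded by a constant times their $L^1$ norms. By \eqref{K1}, the last, incomplete time interval contributes $O(\ell^{-1/4}\tau_0^{1/2})$.

On each complete interval $[t_n,t_{n+1}]$, replace $f_{t'-s}$ by $\chi_K*\bar f_n$, where $\bar f_n$ is its average over the interval. Lemma~\ref{lem:kernel} gives
\[
\|f_\tau-\chi_K*f_\tau\|_{L^1}\le CKR_\tau^{-2}+C\kappa^{-1}e^{-c\tau/\ell^2}.
\]
Since $\partial_\tau f_\tau=\mathcal Af_\tau$, \eqref{K3} gives $\int_0^T\|\partial_\tau f_\tau\|_{L^1}d\tau\le C\Lambda/\kappa$. By \eqref{crude}, the replacement therefore costs at most $C\ell^{-1/4}(K+\tau_0/\kappa)\Lambda\le C\delta$.

What remains is $\sum_n\int\bar f_n(y)\int_{t_n}^{t_{n+1}}\ip{\chi^y}{\cQ_s}\,ds\,dy$. By Proposition~\ref{prop:local} and \eqref{K1}, its modulus is at most
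\[
C\sum_n\int_{t_n}^{t_{n+1}}(t-s)^{-1/2}\big(X(t_{n+1})+\delta\big)ds .
\]
Bound the last complete interval crudely, as we did the incomplete one. In the others, shift $s$ forwards by $\tau_0$ and use that $X$ is nondecreasing.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:general}}

We work on the events of Lemma~\ref{lem:noise} and, in case (a), Proposition~\ref{prop:local}. For a grid function and $t\le t'\wedge T_*$, write $\tau=t'-s$. Then
\begin{multline}\label{duhamel}
\ip{f_{t'-t}}{w_t}=\ip{f_{t'}}{w_0}+\int_0^t\ip{f_\tau}{dM_s}
+\int_0^t\ip{f_\tau}{g_1L^*W+\cQ+\cR}\,ds\\
+\int_0^t\big\{\ip{L(r[u]f_\tau)}W-\ip{\mathcal Af_\tau}w\big\}ds .
\end{multline}
The first two terms are $O(\delta)$. By Lemma~\ref{lem:L} and \eqref{g},
\[
|\ip{L(g_1f_\tau)}W|\le C\|w\|_\kappa^2\big(|f_\tau|_1+|Df_\tau|_1+\kappa|D^2f_\tau|_1\big),
\]
which integrates to $O(\delta)$ by \eqref{K1} and \eqref{K3}. The term $\cQ$ is bounded in Lemma~\ref{lem:Q}. By \eqref{R} and \eqref{K1}, $\cR$ obeys the same bound.

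By \eqref{Lform} and \eqref{W}, the last integrand in \eqref{duhamel} equals
\begin{equation}\label{levi}
\int\big\langle D^2_zf_\tau,\ a_zw+a_z'\,\rho_\gamma^\eps*w+r[u]q^0_zW'\big\rangle dz
+\int\ip{D_zf_\tau}{\beta_zW}\,dz+\ip{f_\tau}{(Lr[u])W}.
\end{equation}
Here $\beta_z=r[u]q^1_z+q_zD_zr[u]$. The functions $a_z$ and $a_z'$ are $q^0_zr[u]\gamma[u]$ and $q^0_zr[u]u\,(\partial_m\gamma)[u]$, minus their values at $(t',x_0)$. Each is thus a combination of $\tau$ and the $(x-x_0)_i$, with coefficients whose $|\cdot|_\infty$ norms are $O(e^{-c|z|^2})$. So \eqref{K1} and \eqref{K2} give
\[
|a_zD_z^2\psi_\tau|_1+|a'_zD_z^2\psi_\tau|_1\le Ce^{-c|z|^2}\tau^{-1/2}.
\]

For type 0, \eqref{levi} is therefore at most $C\tau^{-1/2}\|w\|+C|D^2\psi_\tau|_1\|w\|^2_\kappa$ in modulus. With \eqref{K3} and \eqref{grid} we obtain
\[
X(t)\le C\delta+C\int_0^t(t-s)^{-1/2}X(s)\,ds,\qquad t\le T\wedge T_* .
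\]
Iterating once and applying Gronwall's inequality gives
\begin{equation}\label{X}
X(T\wedge T_*)\le C\delta .
\end{equation}
In case (b), $\|w\|_\kappa\le3\|w\|$. So $\|w_t\|_\kappa\le C\delta<\sqrt{\delta/\Lambda}$ for all $t\le T\wedge T_*$.

In case (a) we also need type 1. Move $\nabla_h$ to the other side of each pairing in \eqref{levi}, and use
\[
\nabla_{-h}(a_zw)=a_z\nabla_{-h}w+(\nabla_{-h}a_z)\,w(\cdot-h),
\]
and likewise for $a'_z$. This bounds \eqref{levi} by
$C\tau^{-1/2}\|w\|_\kappa+C|D^2\psi_\tau|_1(\|w\|+\|w\|_\kappa^2)$.
By \eqref{K3}, \eqref{grid} and \eqref{X},
\[
\|w_t\|_\kappa\le C\Lambda\delta+C\int_0^t(t-s)^{-1/2}\|w_s\|_\kappa\,ds .
\]
Hence $\|w_t\|_\kappa\le C\Lambda\delta<\sqrt{\delta/\Lambda}$ for all $t\le T\wedge T_*$, by \eqref{scales}.

Since $\|w_t\|_\kappa$ is right-continuous, $T_*=\infty$ in both cases. Now \eqref{X} gives $|\rho^\eps*\eta_t-u_t|\le C\delta$ on $[0,T]\times\IR^d$, and the theorem follows from the bound on $u-\varphi$. \qed

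\section{Proof of the exact threshold}\label{sec:sharp}

\subsection{Preliminaries and moment bounds}

\emph{The notation of Section~\ref{sec:general} is no longer in force.} Let $p_t$ be the heat kernel. Put $\rho=p_{\eps^2}$ and $\zeta=p_{\eps^2/2}$. We write convolution by these kernels as juxtaposition, so that the local density is $m=\rho\eta=\zeta\zeta\eta$. Let $\|\cdot\|_n$ be the norm of $L^n(\IR^d)$, and let $\IL^n=L^n(\Omega\times[0,T]\times\IR^d)$. The operators
\[
Q=p_{1/\theta},\qquad J=\theta\int_0^{1/\theta}p_s\,ds,\qquad S_t=e^{tL},\qquad \cG=(1-L)^{-1}
\]
are convolutions with symmetric probability measures, and $L=\theta(Q-1)=\frac12\Delta J$. The symbol $\mathfrak s(\xi)$ of $-L$ is comparable to $\min(|\xi|^2,\theta)$. Fourier inversion thus gives
\begin{equation}\label{green}
\frac\theta N\Big(\cG\rho(0)+\int_0^T\|S_t\zeta\|_\infty\,dt\Big)
\le C\frac\theta N\int e^{-\eps^2|\xi|^2/4}\Big(\frac1{1+|\xi|^2}+\frac1\theta\Big)d\xi\le Cv_N .
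\end{equation}

We use three elementary facts. First, Jensen's inequality shows that for convex $\Upsilon\ge0$,
\begin{equation}\label{jensen}
\ip{\Upsilon(\zeta f)}\eta\le\int\Upsilon(f)\,\zeta\eta\,dx .
\end{equation}
Second, let $o_t$ denote a bounded deterministic quantity that tends to zero for each $t>0$, uniformly in $t$ in case (PM). If the modulus of continuity of $a$ is at most a constant times that of $\varphi_t$, then
\begin{equation}\label{comm}
|\zeta(a\nu)-a\,\zeta\nu|\le o_t\,\rho|\nu|
\end{equation}
for every signed measure $\nu$. This holds because $\zeta(z)=2^{d/2}e^{-|z|^2/2\eps^2}\rho(z)$.

Third, test \eqref{sde} against $1$, localise and apply Fatou's lemma. Since $F$ is bounded above,
\begin{equation}\label{mass1}
\sup_{t\le T}\IE\ip1{\eta_t}+\IE\int_0^T\big(\ip{|F(m)|}{\eta_t}+\ip1{\pi_t}\big)dt\le C,
\end{equation}
and
\begin{equation}\label{mass2}
e^{-F(0)t}\IE\ip1{\eta_t}\le\IE\ip1{\eta_0}+\IE\int_0^te^{-F(0)s}\ip{F(m)-F(0)}{\eta_s}\,ds .
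\end{equation}
The solution $\varphi$ satisfies the analogue of \eqref{mass2} with equality.

\begin{lemma}\label{lem:nonlinear}
Suppose that $\zeta\eta\to\varphi$ in $\IL^{n+1}$ for $1\le n\le\max(\deg F,1)$. Then, in $\IL^1$,
\[
\zeta\eta\to\varphi,\qquad\zeta(\gamma(m)\eta)\to\Phi(\varphi),\qquad\zeta(F(m)\eta)\to\varphi F(\varphi).
\]
\end{lemma}

\begin{proof}
Take such an $n$, and let $a=\rho\varphi$. By \eqref{jensen} and H\"older's inequality, $\IE\int\ip{|m-a|^n}\eta\,dt\to0$, while $\IE\int\ip{m^n+a^n}\eta\,dt$ is bounded. Hence $\IE\int\ip{|m^n-a^n|}\eta\,dt\to0$. By \eqref{comm}, $\zeta(a^n\eta)-a^n\zeta\eta\to0$ in $\IL^1$. Also $a^n\zeta\eta\to\varphi^{n+1}$ in $\IL^1$. Therefore $\zeta(m^n\eta)\to\varphi^{n+1}$ in $\IL^1$.

Now \eqref{mass2} gives $\limsup\IE\ip1{\eta_t}\le\int\varphi_t$ for each $t$. So $\zeta\eta\to\varphi$ in $\IL^1$ by Scheff\'e's lemma. The remaining claims follow by linearity.
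\end{proof}

\begin{lemma}\label{lem:strong}
If $F(m)=1-m$ and $\eta_t\to\varphi_t$ vaguely in probability for each $t\le T$, then $\zeta\eta\to\varphi$ in $\IL^2$.
\end{lemma}

\begin{proof}
We have $\ip m\eta=\|\zeta\eta\|_2^2$ and $\liminf\IE\ip1{\eta_T}\ge\int\varphi_T$. So \eqref{mass2} gives
\[
\limsup\IE\int_0^Te^{-s}\|\zeta\eta_s\|_2^2\,ds\le\int_0^Te^{-s}\|\varphi_s\|_2^2\,ds .
\]
For $s>0$, $\zeta\varphi_s\to\varphi_s$ uniformly. By Fatou's lemma, $\liminf\IE\int_0^Te^{-s}\ip{\zeta\varphi_s}{\eta_s}ds$ is at least the right side above. Now expand $\|\zeta\eta_s-\varphi_s\|_2^2$.
\end{proof}

We compare $\eta$ with $J\varphi$, which satisfies $\partial_tJ\varphi=L\Phi(\varphi)+J(\varphi F(\varphi))$ exactly. This avoids any need to differentiate $\varphi$. Put
\[
w=\eta-J\varphi,\qquad g=\cG\zeta w,\qquad h=\zeta g,\qquad
\cE=\ip hw=\frac1{(2\pi)^d}\int\frac{|\widehat{\zeta w}|^2}{1+\mathfrak s}\,d\xi .
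\]
Then $\|h\|_2^2\le\|g\|_2^2\le\cE\le\|\zeta w\|_2^2$ and $h\ge-\|\varphi\|_\infty$.

Under the hypotheses of (i), $\IE\cE_0\to0$. Indeed, $\IE\|\zeta w_0\|_2^2$ is bounded because $\zeta\le2^{d/2}\rho$. So frequencies $|\xi|>R$ contribute at most $C/\min(R^2,\theta)$. At each fixed frequency, $\IE|\widehat{w_0}(\xi)|^2\to0$ boundedly.

\begin{lemma}\label{lem:moments}
In case (RD), under the hypotheses of (i), $\sup_{t\le T}\IE\|\zeta\eta_t\|_n^n$ is bounded for every $n\ge1$. Moreover there is a constant $M_0\ge\|\varphi\|_\infty$ such that $(\zeta\eta-M_0)_+\to0$ in $\IL^n$ for every $n\ge2$.
\end{lemma}

\begin{proof}
Replacing $F$ by the constant $\bar F=\max(\sup F,0)$ only removes deaths. By coupling, it suffices to treat the resulting branching process. For that process,
\[
\zeta\eta_t(x)=e^{\bar Ft}S_t\zeta\eta_0(x)+Y(t,x),
\]
where $Y(t,x)$ is the terminal value of a martingale. Its jumps are at most $Cv_N$, and its bracket is at most
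\[
C\frac\theta N\int_0^t\|S_{t-s}\zeta\|_\infty\,S_{t-s}(1+Q)\zeta\eta_s(x)\,ds .
\]
Let $A_n=\sup_t\IE\|\zeta\eta_t\|_n^n$. We use the Burkholder--Rosenthal inequality \citep{Burk}, $\IE|Y|^{2n}\le C\,\IE[\langle Y\rangle^n+\sum|\Delta Y|^{2n}]$. With Minkowski's inequality and \eqref{green}, it gives
\[
\sup_t\IE\|Y(t,\cdot)\|_{2n}^{2n}\le C\big(v_N^nA_n+v_N^{2n-1}A_1\big).
\]
By induction over powers of two and interpolation, every $A_n$ is bounded. Also $Y\to0$ in $\IL^2$.

For $M_0\ge e^{\bar FT}\|\varphi\|_\infty$ we have $(\zeta\eta_t-M_0)_+\le C|S_t\zeta w_0|+|Y|$. By Plancherel's theorem, $\int_0^T\|S_t\zeta w_0\|_2^2\,dt\le C\cE_0$. This proves the last claim for $n=2$, and interpolation gives the rest.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:sharp}(i): the energy estimate}

Write $dw=(LW+U)dt+dM$, where
\[
W=\gamma(m)\eta-\Phi(\varphi),\qquad U=F(m)\eta-J(\varphi F(\varphi)).
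\]
A birth or death at $x$ changes $\cE$ by $\pm2h(x)/N+\cG\rho(0)/N^2$. Since $Lh=h-\rho w$, the drift of $\cE$ is
\begin{equation}\label{energy}
-2\ip{\rho w}W+2\ip h{W+U}+\frac\theta N\cG\rho(0)\ip1\pi .
\end{equation}

Call a process \emph{negligible} if its $L^1(\Omega\times[0,T])$ norm tends to zero. The last term of \eqref{energy} is negligible by \eqref{green} and \eqref{mass1}. So is $o_t(1+\|\zeta\eta_t\|_2^2)$, by \eqref{mass1} in case (PM) and by Lemma~\ref{lem:moments} in case (RD). Note that $\|\zeta w\|_2$ and $\|\rho|w|\|_2$ are at most $\|\zeta\eta\|_2+C$.

Put $a=\rho J\varphi$, so that $\rho w=m-a$. Below, $\mathfrak e$ denotes deterministic functions that tend to zero in $L^2(\IR^d)$, uniformly in $t$. Their pairings with $h$ and $\rho w$ are negligible.

\paragraph{Case (PM):}
Here
\[
W=(m-a)\eta+(a+1/\theta)w+\mathfrak e,\qquad W+U=(1+1/\theta)w+\mathfrak e .
\]
By \eqref{comm}, up to negligible terms,
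\[
\ip{\rho w}W=\ip{(m-a)^2}\eta+\int(a+1/\theta)(\zeta w)^2dx\ \ge0 .
\]
So \eqref{energy} is at most $4\cE$ plus a negligible process. Localising $e^{-4t}\cE_t$ and applying Fatou's lemma gives $\sup_t\IE\cE_t\to0$.

For $f\in C_c^\infty$ we have $|\ip{\zeta f}w|^2\le\cE\,\ip f{(1-L)f}\le C_f\cE$. Hence $\eta_t\to\varphi_t$ vaguely in probability, and Lemma~\ref{lem:strong} gives $\zeta\eta\to\varphi$ in $\IL^2$.

\paragraph{Case (RD):}
Here $W=w+\mathfrak e$ and $U=(F(m)-F(a))\eta+F(a)w+\mathfrak e$. By \eqref{comm}, up to negligible terms, \eqref{energy} equals
\begin{equation}\label{energyRD}
-2\|\zeta w\|_2^2+2\cE+2\int gF(a)\,\zeta w\,dx+2\ip{h(F(m)-F(a))}\eta .
\end{equation}
Let $n=\max(\deg F,2)$ and $\Upsilon(x)=\sqrt{1+x^2}-1$. This function is convex and comparable to $\min(|x|,x^2)$. For every $\beta>0$,
\begin{align*}
h(F(m)-F(a))&\le C|h|\min(|m-a|,1)+C(m-M_0)_+^n\\
&\le C_\beta\Upsilon(h)+\beta\Upsilon(\rho w)+C(m-M_0)_+^n .
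\end{align*}
For $m\le M_0+1$, the first line holds because $F$ is locally Lipschitz. For larger $m$ it holds because $F$ is bounded above and $h$ is bounded below.

Since $\zeta\eta\le|\zeta w|+C$, \eqref{jensen} gives
\[
\ip{\Upsilon(h)}\eta\le\|g\|_2\|\zeta w\|_2+C\|g\|_2^2,\qquad \ip{\Upsilon(\rho w)}\eta\le C\|\zeta w\|_2^2 .
\]
It also gives $\ip{(m-M_0)_+^n}\eta\le\int(\zeta\eta-M_0)_+^n\zeta\eta\,dx$, which is negligible by Lemma~\ref{lem:moments}.

For small $\beta$, \eqref{energyRD} is thus at most $-\|\zeta w\|_2^2+C\cE$ plus a negligible process. Arguing as before, $\IE\int_0^T\|\zeta w\|_2^2\,dt\to0$. So $\zeta\eta\to\varphi$ in $\IL^2$, and hence in every $\IL^n$ with $n\ge2$, by Lemma~\ref{lem:moments}.

\paragraph{Conclusion:}
In both cases $\rho\eta\to\varphi$ in $\IL^2$, and Lemma~\ref{lem:nonlinear} applies. Let $f$ be bounded with bounded derivatives. Then
\[
\ip f{\zeta\eta_t}=\ip f{\zeta\eta_0}+\int_0^t\big\{\ip{Lf}{\zeta(\gamma(m)\eta)}+\ip f{\zeta(F(m)\eta)}\big\}ds+\ip{\zeta f}{M_t}.
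\]
The martingale has expected bracket $O(\theta/N)$, which tends to zero. The other terms converge, uniformly in $t$, to those in the weak form of \eqref{pde2}. So $\sup_t|\ip f{\zeta\eta_t-\varphi_t}|\to0$ in probability, in particular for $f=1$. Since $\zeta f$ and $\rho f$ tend uniformly to $f$, the same holds with $\eta$ or $\rho\eta$ in place of $\zeta\eta$. \qed

\subsection{Proof of Theorem~\ref{thm:sharp}(ii): necessity}

By Lemma~\ref{lem:strong}, the conclusions of Lemma~\ref{lem:nonlinear} hold. Neither lemma made any assumption on $v_N$.

\emph{Step 1: $N\eps^d\to\infty$.}
For $f\in L^1(\IR^d)$ we have $\|f^\eps*(\eta-\varphi)\|_{\IL^1}\le C\|f\|_1$. The functions $f$ for which this norm tends to zero therefore form a closed, translation invariant subspace of $L^1$. It contains a Gaussian, whose Fourier transform has no zeros. By Wiener's Tauberian theorem, it is all of $L^1$.

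Take $f$ to be the uniform density on $B(0,\beta)$. Then $f^\eps*\eta\to\varphi$ in $\IL^1$. But the support of $f^\eps*\eta_t$ has expected volume at most $C\beta^dN\eps^d$. Since $\varphi$ is bounded,
\[
0<\|\varphi\|_{\IL^1}\le C\beta^d\liminf N\eps^d .
\]
As $\beta>0$ is arbitrary, $N\eps^d\to\infty$.

\emph{Step 2: the stochastic convolution vanishes.}
For $s\le t$ let
\[
Y^{t,x}_s=\int_0^s\ip{p_{t-\sigma+\eps^2}(x-\cdot)}{dM_\sigma}.
\]
The three functions
\[
y=\rho(\eta-\varphi),\qquad y'=\rho J(\gamma(m)\eta)-\rho\Phi(\varphi)-y,\qquad y''=\rho\big(F(m)\eta-\varphi F(\varphi)\big)
\]
tend to zero in $\IL^1$, and $dy=(\frac12\Delta y+\frac12\Delta y'+y'')dt+\rho\,dM$. Therefore
\[
Y^{t,\cdot}_t=y_t-p_t*y_0-\int_0^tp_{t-s}*y''_s\,ds-\frac12\int_0^t\Delta p_{t-s}*y'_s\,ds .
\]
The last operator is a parabolic Calder\'on--Zygmund operator, so it maps $L^1(dt\,dx)$ boundedly into weak $L^1$ \citep[Chapter~I, Section~5]{Stein}. Also $p_t*y_0(x)\to0$ in probability for $t>0$. It follows that $Y^{t,x}_t\to0$ in measure on $\Omega_R=\Omega\times[0,T]\times B(0,R)$, for every $R$.

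\emph{Step 3: $v'=\theta G_d(\eps)/N\to0$.}
Suppose instead that $v'\ge c$ along a subsequence. Since $p_s^2=(4\pi s)^{-d/2}p_{s/2}$,
\[
\frac{\langle Y^{t,x}\rangle_t}{v'}=(\mathcal K\star\zeta\pi)(t,x),\qquad
\mathcal K(s,x)=c_d\,\frac{p_{s/2}(x)}{G_d(\eps)(s+\eps^2)^{d/2}}\,\mathbf 1_{0<s\le T}.
\]
Here $\star$ is space-time convolution and $c_d>0$ depends only on $d$. The kernel $\mathcal K$ has bounded mass, and gives mass at least $c$ to $[0,T/2]\times B(0,1)$. By Lemma~\ref{lem:nonlinear},
\[
\zeta\pi=(1+Q)\zeta(\gamma(m)\eta)-\theta^{-1}\zeta(F(m)\eta)\to2\Phi(\varphi)\qquad\text{in }\IL^1 .
\]
Hence $Y_t^{t,x}/\sqrt{v'}$ is bounded in $\IL^2$. By Step 2 it tends to zero in $L^1(\Omega_R)$.

The jumps of $Y^{t,x}$ are at most $C/(N\eps^d)$, which tends to zero by Step 1. Stop $Y^{t,x}$ when its modulus first exceeds $\beta\sqrt{v'}$. Doob's and Markov's inequalities give
\[
\IP\big[\langle Y^{t,x}\rangle_t>\beta v'\big]\le\frac{\IE|Y^{t,x}_t|}{\beta\sqrt{v'}}+\frac{(\beta+o(1))^2}\beta .
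\]
Integrate over $(t,x)$, let $N\to\infty$, and then let $\beta\to0$. We find that $\mathcal K\star\zeta\pi$ tends to zero in measure on $\Omega_R$, and therefore so does $\mathcal K\star\Phi(\varphi)$. The latter is uniformly bounded, so its integral over $[0,T]\times B(0,R)$ tends to zero. But this integral is at least
\[
c\int_0^{T/2}\!\!\int_{B(0,R-1)}\Phi(\varphi)\,dx\,dt,
\]
which is positive for large $R$. This contradiction, together with Step 1, shows that $v_N\to0$. \qed

\appendix
\section{Technical Lemma}

\begin{proof}[Proof of Lemma~\ref{lem:kernel}]
By ellipticity and the bounds on $A$,
\[
\mathfrak a(\xi)\ge c\min(|\xi|^2,\theta),\qquad|\partial^\alpha\mathfrak a(\xi)|\le C_\alpha|\xi|^{-|\alpha|}\min(|\xi|^2,\theta).
\]
Consequently
\begin{equation}\label{mikhlin}
|\partial^\alpha e^{-\tau\mathfrak a(\xi)}|\le C_\alpha|\xi|^{-|\alpha|}e^{-c\tau\min(|\xi|^2,\theta)} .
\end{equation}
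For $j\ge1$, the support of $\widehat{\psi^j}$ has $|\xi|\asymp1/\eps_j$ and $\min(|\xi|^2,\theta)\asymp\ell_j^{-2}$. This proves the claim for those $j$.

Let $j=0$ and $R=R_\tau$. We first note that
\begin{equation}\label{low}
|\partial^\alpha e^{-\tau\mathfrak a(\xi)}|\le C_\alpha R^{|\alpha|}e^{-cR|\xi|}\qquad\text{for }|\xi|\le2/\ell .
\end{equation}
For $|\xi|\ge1/R$ this follows from \eqref{mikhlin}. For $|\xi|\le1/R$ it follows from $|\partial^\alpha\mathfrak a|\le C_\alpha R^{|\alpha|-2}$. If $\ell=\eps$, then \eqref{low} covers the support of $\vartheta(\eps\xi)$, and $e^{\tau\mathcal A}\psi^0$ is a bump at scale $R$.

If $\ell=\theta^{-1/2}$, take as the fast term the function with Fourier transform $\vartheta(\eps\xi)e^{-\tau\theta A(\eps\xi)}$. It is $e^{-c\tau/\ell^2}$ times a bump at scale $\eps$, and its transform also satisfies the bound in \eqref{low}. With $\widehat q=e^{-\xi\cdot\mathbf C(x_0)\xi/2\theta}$, the remainder has transform
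\[
\vartheta(\eps\xi)\int_0^1\tau\theta A(\eps\xi)\,\widehat q\;e^{-\tau\theta A(\eps\xi)(1-s\widehat q)}\,ds .
\]
For $|\xi|\ge2/\ell$ we have $\widehat q\le1-c$. There the derivative of order $\alpha$ of this expression is at most
\[
C_\alpha\ell^{|\alpha|}e^{-c(\tau/\ell^2+\ell^2|\xi|^2)}\le C_\alpha R^{|\alpha|}e^{-c'R|\xi|}.
\]
The transform of the remainder thus satisfies the bound in \eqref{low} for all $\xi$. So the remainder is a bump at scale $R$.
\end{proof}

\end{document}
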